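\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[4]

\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\res}{res}
\newcommand*{\R}{\mathbb{R}}
\newcommand*{\E}{\mathcal{E}}
\newcommand*{\G}{\mathcal{G}}
\newcommand*{\hG}{\hat{\mathcal{G}}}
\newcommand*{\Wb}{\overline{\mathfrak{W}}}
\newcommand*{\Lk}{\mathfrak{L}}
\newcommand*{\p}{\partial}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[2D reductions and the Virasoro algebra]{2D reductions of the equation
  $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$: universal Abelian coverings and the
  Virasoro algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The Witt algebra is known to act by nonlocal symmetries on two reductions of
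  the 3D equation $u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}$. The absence of other
  symmetries has been proved for one of them, the Gibbons--Tsarev equation,
  and only in the polynomial class. We find all smooth symmetries of the known
  coverings over both reductions and over two related equations. We then
  determine the universal Abelian coverings of the four equations at regular
  points. The symmetry algebra of this covering is the completed Virasoro
  algebra for the Gibbons--Tsarev equation, and a central extension of two
  completed Witt algebras for the other three. As a consequence, each equation
  has exactly seven independent local conservation laws.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The equation
\begin{equation}\label{eq:1}
  u_{yy}=u_{tx}+u_yu_{xx}-u_xu_{xy}
\end{equation}
goes back to Mikhalev~\cite{Mi}, Pavlov~\cite{Pa} and Dunajski~\cite{Du}. The
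classification of its symmetry reductions in~\cite{BKMV14} singles out
\begin{align}
  u_{yy}&=(u_y+y)u_{xx}-u_xu_{xy}-2,\label{eq:2}\\
  u_{yy}&=(u_y+2x)u_{xx}+(y-u_x)u_{xy}-u_x.\label{eq:3}
\end{align}
The first is a form of the Gibbons--Tsarev equation~\cite{GT96}. The rdDym and
universal hierarchy equations lead in the same way to
\begin{align}
  u_{yy}&=(u_x+x)u_{xy}-(u_{xx}+2)u_y,\label{eq:4}\\
  u_{yy}&=u_yu_{xx}-(u_x+u)u_{xy}+u_xu_y.\label{eq:5}
\end{align}

Holba, Krasil'shchik, Morozov and Voj\v{c}\'ak~\cite{HKMV17} built
infinite-dimensional coverings over~\eqref{eq:2} and~\eqref{eq:3} and stated
that their symmetries form the Witt algebra~$\mathfrak{W}$. For~\eqref{eq:4}
and~\eqref{eq:5} they obtained the sum of~$\mathfrak{W}$ and an algebra of
dimension one or two~\cite{HKMV18}. These papers construct symmetries, but do
not prove that there are no others. The strongest result we know of is due to
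Baran, Blaschke, Krasil'shchik and Marvan~\cite{BBKM}. For the Gibbons--Tsarev
equation they describe the Witt symmetries explicitly, prove the commutation
relations, and establish uniqueness among polynomial symmetries.

We go beyond these results in two directions. First, we classify all smooth
symmetries, of any order, for an infinite family of coverings which includes
the four just mentioned. Second, we classify the conservation laws and so find
the universal Abelian coverings of~\eqref{eq:2}--\eqref{eq:5}. They are larger
than the known coverings, and so are their symmetry algebras.
Equation~\eqref{eq:2} needs exactly one more potential, and this potential
turns the Witt algebra into the Virasoro algebra.
Equations~\eqref{eq:3}--\eqref{eq:5} acquire, in addition, a second Witt
algebra.

Several ingredients are borrowed. The L\"owner equations that define our
coverings come from~\cite{GT99}. The fields~$X(p)$ below form a
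Gibbons--Tsarev structure in the sense of Odesskii~\cite{Od}, who also
describes how to add and collide marked points. The link between such systems
and Lax pairs containing~$\p/\p\lambda$ is due to Odesskii and
Sokolov~\cite{OS}. Our symmetries come from the genus zero case of the action
of vector fields on moduli of curves with local coordinates~\cite{Ko,BS};
see~\cite{GO} for its use in KP theory and~\cite{KY} for the role of the
Schwarzian derivative. The conservation law behind the additional potential is
listed in~\cite{BBKM}. Our contribution consists of the two classification
theorems, the lift of the symmetries to this potential, and the resulting
description of the four equations.

Section~\ref{sec:prelim} fixes the notation and defines the coverings. The
results are proved in Section~\ref{sec:main} and collected, for
Equations~\eqref{eq:2}--\eqref{eq:5}, in Theorem~\ref{thm:3}.
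Section~\ref{sec:disc} contains concluding remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

We use the language of~\cite{KV}. Functions are~$C^\infty$ and depend on
finitely many coordinates, while a vector field may have infinitely many
components. A \emph{domain} is a connected open set defined by conditions on
finitely many coordinates.

A \emph{symmetry} of an infinitely prolonged equation is a vector field that
preserves the Cartan distribution, taken modulo the fields lying in this
distribution. The notion does not depend on the choice of independent
variables. Once they are chosen, every class contains a unique
\emph{evolutionary} field, which annihilates them. Such fields correspond,
through their values on the unknowns, to solutions of the linearized equation.
\emph{Nonlocal symmetries} are symmetries of a covering equation. A
\emph{shadow} is a solution of the linearized base equation that may depend on
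nonlocal variables. Total derivatives and their lifts are denoted by the same
letters.

In two independent variables a \emph{conservation law} is a closed horizontal
$1$-form. It is trivial if it equals~$d_hF$ for a function~$F$. Call a
covering a \emph{tower} if its nonlocal variables can be ordered so that the
derivatives of each involve only local variables and the preceding nonlocal
ones. A tower is a \emph{universal Abelian covering} (cf.~\cite{Kh,KV}) if all
its conservation laws are trivial and $d_hF=0$ only for constant~$F$. The
nonlocal variables of any other tower can then be realized, one after another,
as functions on it.

We identify a field $f\,\p/\p z$ with~$f$, so that $[f,g]=fg'-f'g$, and put
\[
  \Wb=\R((z)),\qquad \Lk_k=z^k\R[[z]],\qquad
  \mathfrak{g}_k=\Lk_1/\Lk_{k+1}\quad(0\le k<\infty),\qquad
  \mathfrak{g}_\infty=\Wb.
\]
Thus~$\Wb$ is the completion of $\mathfrak{W}=\R[z,z^{-1}]$, and
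$\dim\mathfrak{g}_k=k$.

\subsection{Reductions}

Denote Equations~\eqref{eq:2}--\eqref{eq:5} by $\E_1,\dots,\E_4$. The
coverings $\tilde\E_i\to\E_i$ of~\cite{HKMV17,HKMV18} can be written as
\begin{equation}\label{eq:lax}
  W_x=\frac{K}{\Delta}\,W_\lambda,\qquad W_y=\frac{L}{\Delta}\,W_\lambda
\end{equation}
with the following data:
\[
  \begin{array}{c|c|c|c}
    &\Delta&K&L\\\hline
    \E_1&\lambda^2-u_x\lambda-u_y-y&1&\lambda-u_x\\
    \E_2&(\lambda-y)(\lambda-u_x)-u_y-2x&\lambda&\lambda(\lambda-u_x)\\
    \E_3&\lambda^2-(u_x+x)\lambda+u_y&\lambda^2&u_y\lambda\\
    \E_4&\lambda^2+\bigl((u_x+u)\lambda-1\bigr)/u_y&\lambda/u_y&\lambda^2
  \end{array}
\]
In the last line $u_y\ne0$. The formal series~$W$ is, respectively,
\begin{align*}
  &\lambda+y\lambda^{-1}+x\lambda^{-2}+u\lambda^{-3}+r_1\lambda^{-4}+\dots,\\
  &\lambda+y+(x+\tfrac12y^2)\lambda^{-1}+(u+xy+\tfrac16y^3)\lambda^{-2}
    +r_1\lambda^{-3}+\dots,\\
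  &\lambda+x+(u+\tfrac12x^2)\lambda^{-1}+r_1\lambda^{-2}+\dots,\\
  &\lambda+y+r_1\lambda^{-1}+\dots,
\end{align*}
where $r_1,r_2,\dots$ are the nonlocal variables. These are the coverings
$\tau^{-4}$, $\sigma^{-4}$ of~\cite{HKMV17} and $\rho^{-3}$, $\tau^0$
of~\cite{HKMV18}. The other members of those families correspond to powers
of~$W$ and are equivalent to them.

Let $\alpha$, $\beta$ be the roots of~$\Delta(\lambda)$. A point is
\emph{regular} if $\alpha\ne\beta$ and, for $i\ge2$, also $\alpha\beta\ne0$.
Regular points form a dense open set with finitely many components.

\subsection{The Gibbons--Tsarev system}

Let $s_1$, $s_2$ be independent variables with total derivatives $D_1$, $D_2$.
Let the unknowns $a$, $b$ be either real with $a<b$ (the hyperbolic case) or
complex conjugate with $\operatorname{Im}a>0$ (the elliptic case). Put
\[
  h=\frac1{b-a},\quad D_a=D_1+aD_2,\quad D_b=D_1+bD_2,\quad
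  a_k=D_a^k(a),\quad b_k=D_b^k(b).
\]
The Gibbons--Tsarev system~$\G$ is
\begin{equation}\label{eq:GT}
  D_b(a)=h,\qquad D_a(b)=-h.
\end{equation}
Every formula below has a \emph{mirror image}, in which the roles of $a$
and~$b$ are exchanged and $h$ becomes~$-h$. From~\eqref{eq:GT} we get
\begin{equation}\label{eq:comm}
  D_2=h(D_b-D_a),\quad D_ah=h^3+a_1h^2,\quad
  (D_b+2h^2)D_a=(D_a+2h^2)D_b.
\end{equation}
Hence the horizontal form with values $P$, $Q$ on $D_a$, $D_b$ is closed if
and only if
\begin{equation}\label{eq:cl}
  (D_b+2h^2)P=(D_a+2h^2)Q.
\end{equation}

\begin{lemma}\label{lem:1}
  The function $H_k=D_b(a_k)$ is a polynomial in $h,a_1,\dots,a_k$ whose
  leading term in~$h$ is $(2k+1)!!\,h^{2k+1}$. The functions $s_1$, $s_2$,
  $a_k$, $b_k$, $k\ge0$, are coordinates on~$\G$, and
  $\p H_k/\p a_k=(1-2k)h^2$.
\end{lemma}

\begin{proof}
  By~\eqref{eq:comm}, $H_0=h$ and $H_{k+1}=(D_a+2h^2)H_k-2h^2a_{k+1}$. In
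  particular, $H_1=3h^3-a_1h^2$. The claims about~$H_k$ follow by induction.
  Since $a_{k+1}=H_k+(a-b)D_2(a_k)$, the function~$a_k$ equals
  $(a-b)^kD_2^k(a)$ up to terms of lower order. The same holds in the mirror
  image, so we have coordinates.
\end{proof}

In the elliptic case $b_k=\bar a_k$. We then allow complex-valued functions
and understand $\p_{a_k}$, $\p_{b_k}$ as Wirtinger derivatives.

\subsection{The coverings $\G_m$ and $\hG_m$}

Fix $n\ge0$ and $m=(m_1,\dots,m_n)$ with $0\le m_j\le\infty$. Let~$M_m$ be the
space of collections of real series
\[
  q_0=z^{-1}+\sum_{k\ge1}q_{0,k}z^k,\qquad
  q_j=\sum_{k=0}^{m_j}q_{j,k}z^k,\quad j=1,\dots,n,
\]
such that $q_{1,0},\dots,q_{n,0}$ are distinct and $q_{j,1}>0$ for $j\ge1$.
If~$m_j$ is finite, equations for~$q_j$ are read modulo~$z^{m_j+1}$. We write
$m=\infty$ when no~$m_j$ is finite; this includes the case $n=0$. We identify
$s_1=-q_{0,1}$ and $s_2=-q_{0,2}$.

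Define vector fields~$X(p)$ on~$M_m$, depending on a parameter~$p$, by
\[
  X(p)q_j=\frac1{p-q_j},\qquad j=0,\dots,n,
\]
where the right-hand side is expanded in powers of~$z$. Then $X(p)s_1=1$ and
$X(p)s_2=p$. Let~$\mathcal{R}$ be the space of rational functions of~$p$ with
poles only at $\infty,q_{1,0},\dots,q_{n,0}$. When~$j$ is fixed, we write
\[
  \mu=\frac1{a-q_j},\quad \nu=\frac1{b-q_j},\quad\text{so that}\quad
  \mu\nu=h(\mu-\nu),\quad X(b)q_j'=\nu^2q_j'.
\]

\begin{lemma}\label{lem:2}
  At each point of~$M_\infty$ the functions $X(p)q_{j,k}$ form a basis
  of~$\mathcal{R}$. Moreover,
  \begin{equation}\label{eq:XX}
    [X(b),X(a)]=-h\bigl(X'(a)+X'(b)\bigr)-2h^2\bigl(X(a)-X(b)\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  The function $X(p)q_{0,k}$ is a polynomial with leading term~$-p^{k-1}$. For
  $j\ge1$, $X(p)q_{j,k}$ is a polynomial in $(p-q_{j,0})^{-1}$ with no
  constant term and with leading term $q_{j,1}^k(p-q_{j,0})^{-k-1}$. This
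  gives the first claim. Applied to~$q_j$, both sides of~\eqref{eq:XX} equal
  $h(\mu-\nu)^2$.
\end{proof}

In particular, a function on~$M_\infty$ annihilated by all~$X(p)$ is locally
constant. Now consider, for $a,b\ne q_{j,0}$, the equations
\begin{align}
  D_aq_j&=\frac1{a-q_j},& D_bq_j&=\frac1{b-q_j},\label{eq:q}\\
  D_aT&=a_1^2+3h^2,& D_bT&=b_1^2+3h^2.\label{eq:T}
\end{align}

\begin{proposition}\label{prop:1}
  Equations~\eqref{eq:q} define a covering~$\G_m$ over~$\G$. Together
  with~\eqref{eq:T} they define a covering~$\hG_m$.
\end{proposition}

\begin{proof}
  We have $(D_b+2h^2)\mu=h^2(\mu+\nu)$ and
  $(D_b+2h^2)(a_1^2+3h^2)=6h^3(a_1-b_1)+12h^4$. Both expressions equal their
  mirror images, so~\eqref{eq:cl} holds.
\end{proof}

In coordinates on~$\hG_m$,
\begin{equation}\label{eq:Db}
  D_b=X(b)+\sum_{k\ge0}\bigl(b_{k+1}\p_{b_k}+H_k\p_{a_k}\bigr)
  +(b_1^2+3h^2)\p_T.
\end{equation}
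A function~$w$ has \emph{$a$-order}~$\le k$ if $\p_{a_l}w=0$ for all $l>k$,
and similarly for~$b$. It has \emph{order zero} if both its orders are~$\le0$.
The operator~$D_b$ does not raise the $a$-order. If~$w$ has $a$-order~$\le k$
with $k\ge1$, then Lemma~\ref{lem:1} gives
\begin{equation}\label{eq:rules}
  \p_{a_{k+1}}D_aw=\p_{a_k}w,\qquad
  \p_{a_k}^rD_bw=\bigl(D_b+r(1-2k)h^2\bigr)\p_{a_k}^rw.
\end{equation}
The second formula also holds for $k=0$, $r=1$, provided that $\p_Tw=0$.

\section{The main result}\label{sec:main}

We first identify each~$\tilde\E_i$ with one of the~$\G_m$. Then we find the
symmetries and the conservation laws for arbitrary~$n$, and finally return to
the four equations.

\subsection{Equivalence of the coverings}

\begin{proposition}\label{prop:2}
  The regular parts of $\tilde\E_1,\dots,\tilde\E_4$, with their Cartan
  distributions, are isomorphic to~$\G_m$ with $m=\varnothing$, $(0)$, $(1)$,
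  $(2)$, respectively.
\end{proposition}

\begin{proof}
  Let~$W_0$ be the constant term of~$W$. Put $\psi(\lambda)=W(\lambda-W_0)$,
  $a=\alpha+W_0$, $b=\beta+W_0$, and define~$q_0$ by $\psi(q_0(z))=z^{-1}$.
  Define $q_1$ and~$D_a$ by the following table, and~$D_b$ by replacing
  $\alpha$ with~$\beta$:
  \[
    \begin{array}{c|c|c|c}
      &q_1&D_a&\kappa\\\hline
      \E_1&\text{absent}&D_y+\alpha D_x&1\\
      \E_2&y&\alpha^{-1}\bigl(D_y+(\alpha-y)D_x\bigr)&\beta^{-1}\\
      \E_3&x+e^{-y}z&\alpha^{-2}(\alpha D_x-D_y)&\beta^{-2}\\
      \E_4&y+e^xz+ue^{2x}z^2&\alpha^{-2}(\alpha D_y+D_x)&\alpha^3
    \end{array}
  \]
  These formulas are triangular and identify the space of
  $(x,y,u,r_1,r_2,\dots)$ with~$M_m$. By Vi\`ete's formulas, over each of its
  points the regular values of $(u_x,u_y)$ correspond bijectively to the
  admissible pairs $(a,b)$.

  Since $\Delta=(\lambda-\alpha)(\lambda-\beta)$, system~\eqref{eq:lax} is
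  equivalent to
  \[
    D_aW=\Bigl(\frac1{\lambda-\alpha}+D_aW_0\Bigr)W_\lambda
  \]
  and its mirror image. This means $D_a\psi=\psi_\lambda/(\lambda-a)$, which
  is~\eqref{eq:q} for $j=0$. For $j=1$, Equation~\eqref{eq:q} follows from the
  table; in the last line one uses $\alpha u_y+u_x=\alpha^{-1}-u$. So
  both~\eqref{eq:lax} and~\eqref{eq:q} say that the tangent planes of a
  surface in~$M_m$ are spanned by $X(a)$ and~$X(b)$.

  Finally, let~$E$ be the left-hand side of the equation~$\E_i$ minus its
  right-hand side. Applying~$D_b$ to $\Delta(\alpha)=0$ and using Vi\`ete's
  formulas, we obtain $(\alpha-\beta)(D_b(a)-h)=\kappa E$. Thus $E=0$ is
  equivalent to~\eqref{eq:GT}. The two systems therefore differ by a point
  transformation, which prolongs to the required isomorphism.
\end{proof}

\subsection{Construction of the symmetries}

Let~$S$ be an evolutionary field, let $\eta$, $\xi$ be functions, and put
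$V=S+\eta D_1+\xi D_2$. Then $\eta=Vs_1$ and $\xi=Vs_2$. The linearization of
an equation $D_bw=G$ is $D_b(Sw)+(Sb)D_2w=SG$. Since
$D_iG=D_bD_iw+D_i(b)D_2w$, it can be rewritten as
\begin{equation}\label{eq:det}
  D_b(Vw)=VG+G\,D_b\eta-(Vb-D_b\xi+b\,D_b\eta)\,D_2w.
\end{equation}

For $f=(f_0,\dots,f_n)\in\Wb^{\,n+1}$ define on~$M_\infty$
\[
  \rho_f(p)=\sum_{j=0}^n\res_z\frac{f_j\,(q_j')^2}{p-q_j},\qquad
  \theta_f=2\sum_{j=0}^n\res_zf_j\,\mathcal{S}_j,\qquad
  \mathcal{S}_j=\frac{q_j'''}{q_j'}-\frac32\Bigl(\frac{q_j''}{q_j'}\Bigr)^2.
\]
The Schwarzian derivatives~$\mathcal{S}_j$ contain no negative powers of~$z$.

Let $v_{f,j}(\lambda)$ be the Laurent series at~$q_{j,0}$ (at~$\infty$ if
$j=0$) defined by $v_{f,j}(q_j)=f_jq_j'$. The substitution $\lambda=q_j(z)$
shows that the $j$th summand of~$\rho_f$ is the principal part of~$v_{f,j}$
(its polynomial part if $j=0$). Hence~$\rho_f$ is the unique
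$\rho\in\mathcal{R}$ such that
\begin{equation}\label{eq:char}
  \rho(q_0)-f_0q_0'=O(z),\qquad \rho(q_j)-f_jq_j'=O(1),\quad j\ge1.
\end{equation}
We may therefore set
\begin{equation}\label{eq:V}
  \begin{gathered}
    V_fq_j=\rho_f(q_j)-f_jq_j',\qquad V_fa=\rho_f(a),\qquad V_fb=\rho_f(b),\\
    V_fT=3\rho_f'(a)+3\rho_f'(b)+\theta_f.
  \end{gathered}
\end{equation}
In expressions such as $X(b)\rho$ or $V_f\rho$ the field acts on the
coefficients of~$\rho$, the argument being fixed.

\begin{lemma}\label{lem:3}
  For $\rho=\rho_f$ one has $X(p)\theta_f=-2\rho'''(p)$ and
  \begin{equation}\label{eq:rho}
    (X(b)\rho)(a)+h\rho'(a)=2h\rho'(b)+h^2\bigl(\rho(a)-\rho(b)\bigr).
  \end{equation}
\end{lemma}

\begin{proof}
  A variation $\delta q_j=v(q_j)$ gives
  $\delta\mathcal{S}_j=v'''(q_j)(q_j')^2$. Thus
  $X(p)\mathcal{S}_j=6(q_j')^2(p-q_j)^{-4}$, which is the first claim. By
  linearity, it suffices to check~\eqref{eq:rho} for
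  $\rho(p)=(q_j')^2/(p-q_j)$. It then reads
  $2\mu\nu^2+\mu^2\nu=h(\mu^2-2\nu^2)+h^2(\mu-\nu)$. The right-hand side
  equals $h(\mu-\nu)(\mu+2\nu)=\mu\nu(\mu+2\nu)$, as required.
\end{proof}

\begin{proposition}\label{prop:3}
  Formulas~\eqref{eq:V} define a symmetry of~$\hG_\infty$. The evolutionary
  representatives $\Phi_f=V_f-(V_fs_1)D_1-(V_fs_2)D_2$ commute with~$\p_T$ and
  satisfy
  \begin{equation}\label{eq:br}
    [\Phi_f,\Phi_g]=\Phi_{[f,g]}-2\gamma(f,g)\,\p_T,\qquad
    \gamma(f,g)=\sum_{j=0}^n\res_zf_j'''g_j.
  \end{equation}
\end{proposition}

\begin{proof}
  \textbf{The determining equations.} Write $V=V_f$ and $\rho=\rho_f$. We
  claim that
  \begin{equation}\label{eq:det2}
    D_b(Vw)=VG+2\rho'(b)G
  \end{equation}
  for each equation $D_bw=G$ in~\eqref{eq:GT}, \eqref{eq:q}, \eqref{eq:T}. For
  $w=a$ this is~\eqref{eq:rho}. For $w=q_j$, substitute~$q_j$ for~$a$
  in~\eqref{eq:rho} to get
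  \[
    D_b(Vq_j)=2\nu\rho'(b)+\nu^2\bigl(\rho(q_j)-\rho(b)\bigr)-\nu^2f_jq_j'
    =2\rho'(b)\nu+V\nu.
  \]
  For $j=0$, the coefficients of $z$ and~$z^2$ give $D_b\eta=2\rho'(b)$ and
  $D_b\xi=Vb+2b\rho'(b)$. Hence~\eqref{eq:det2} coincides with~\eqref{eq:det}.

  It remains to treat $w=T$. Expanding~\eqref{eq:rho} at $a=b$ gives
  \[
    (X(b)\rho)(b)=\tfrac32\rho''(b),\qquad (X(b)\rho')(b)=\tfrac23\rho'''(b).
  \]
  The prolongation of~$V$ to~$b_1$ is~\eqref{eq:det2} with $w=b$, $G=b_1$,
  that is, $Vb_1=-\rho'(b)b_1+\frac32\rho''(b)$. So for $G=b_1^2+3h^2$,
  \[
    VG+2\rho'(b)G=3b_1\rho''(b)+6h^2\rho'(b)+6h^3\bigl(\rho(a)-\rho(b)\bigr).
  \]
  On the other hand, $D_b\theta_f=-2\rho'''(b)$ and
  \[
    D_b\rho'(b)=b_1\rho''(b)+\tfrac23\rho'''(b),\qquad
    D_b\rho'(a)=2h^2\rho'(b)+2h^3\bigl(\rho(a)-\rho(b)\bigr),
  \]
  the last formula being the $a$-derivative of~\eqref{eq:rho}. Together these
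  give~\eqref{eq:det2}. The mirror equations hold for the same reasons.

  \textbf{The commutator.} From~\eqref{eq:V},
  \[
    [V_f,V_g]q_j=R(q_j)-[f_j,g_j]q_j',\qquad
    R=V_f\rho_g-V_g\rho_f+\rho_f\rho_g'-\rho_g\rho_f'\in\mathcal{R}.
  \]
  By the uniqueness in~\eqref{eq:char}, $R=\rho_{[f,g]}$. Thus
  $[V_f,V_g]-V_{[f,g]}$ annihilates $q_j$, $a$, $b$, and its value on~$T$ is
  $V_f\theta_g-V_g\theta_f-\theta_{[f,g]}$.

  Consider the skew-symmetric form
  $\langle v,w\rangle=\sum_j\res v_j'''w_j\,d\lambda$ on collections of
  Laurent series at $\infty,q_{1,0},\dots,q_{n,0}$. Since
  $V_fq_j=(\rho_f-v_{f,j})(q_j)$, we have
  $V_f\theta_g=2\langle\rho_f-v_f,v_g\rangle$. Now
  $\langle\rho_f,\rho_g\rangle=0$ by the residue theorem, and
  $\langle\rho_f-v_f,\rho_g-v_g\rangle=0$ by~\eqref{eq:char}. Therefore
  \[
    V_f\theta_g-V_g\theta_f=-2\langle v_f,v_g\rangle.
  \]
  Computing~$\delta\mathcal{S}_j$ for $\delta q_j=v_{f,j}(q_j)=f_jq_j'$ in two
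  ways gives
  \[
    v_{f,j}'''(q_j)(q_j')^2=f_j'''+2f_j'\mathcal{S}_j+f_j\mathcal{S}_j'.
  \]
  Multiply by~$g_j$, take residues and sum over~$j$. The result is
  $\langle v_f,v_g\rangle=\gamma(f,g)-\frac12\theta_{[f,g]}$,
  and~\eqref{eq:br} follows.
\end{proof}

Suppose that $f_j\in\Lk_1$ whenever~$m_j$ is finite. Such~$f_j$ contribute
nothing to $\rho_f$, $\theta_f$ and~$\gamma$, and $f_jq_j'$
modulo~$z^{m_j+1}$ depends only on $f_j$ and~$q_j$ modulo~$z^{m_j+1}$.
Hence~$\Phi_f$ is well defined on $\G_m$ and~$\hG_m$ for all~$f$ in
\[
  \mathfrak{g}(m)=\Wb\oplus\mathfrak{g}_{m_1}\oplus\dots\oplus
  \mathfrak{g}_{m_n}.
\]

\subsection{The Lie algebra of nonlocal symmetries}

In the next three statements we work in a coordinate box in~$\hG_\infty$,
i.e., in a domain that is a product of intervals and discs. Both
classification theorems rest on the first of them.

\begin{lemma}\label{lem:4}
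  If $D_bw=ch^2w$ with a constant~$c$, then~$w$ is constant. If $c\ne0$, then
  $w=0$.
\end{lemma}

\begin{proof}
  Applying $\p_{b_{k+1}}$ for decreasing $k\ge1$, we find that~$w$ has
  $b$-order~$\le0$. Applying~$\p_{b_1}$ gives $\p_bw+2b_1\p_Tw=0$, and
  applying it again gives $\p_Tw=0$. So $\p_bw=0$ too. By~\eqref{eq:Db}, the
  equation now reads $R(b)=0$, where
  \[
    R(p)=\sum_{j,k}\frac{\p w}{\p q_{j,k}}\,X(p)q_{j,k}
    +\sum_k\frac{\p w}{\p a_k}\,H_k\big|_{b=p}-\frac{cw}{(p-a)^2}.
  \]
  The coefficients of this rational function are annihilated by~$\p_b$.
  Repeated application of~$\p_b$ shows that~$R$ vanishes at $p=b$ with all its
  derivatives. Hence $R=0$ at every point of the box.

  At $p=a$ the functions~$H_k$ have poles of the distinct odd orders $2k+1$,
  the function $(p-a)^{-2}$ has a pole of even order, and the $X(p)q_{j,k}$
  are regular. By Lemma~\ref{lem:2}, all these functions are linearly
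  independent. So all derivatives of~$w$ vanish and $cw=0$.
\end{proof}

A shadow of~$\G$ is a pair $A=Sa$, $B=Sb$ (real in the hyperbolic case,
conjugate in the elliptic case) such that
\begin{equation}\label{eq:sh}
  D_bA+h(h-a_1)B=h^2(A-B),\qquad D_aB+h(h+b_1)A=h^2(B-A).
\end{equation}

\begin{lemma}\label{lem:5}
  For any shadow there are functions $\eta$, $\xi$ on~$M_\infty$ such that
  \[
    A=\rho(a)-\eta D_1a-\xi D_2a,\qquad B=\rho(b)-\eta D_1b-\xi D_2b,
  \]
  where $\rho(p)=X(p)\xi-pX(p)\eta$. Moreover, $X(p)\eta=2\rho'(p)$,
  and~$\rho$ satisfies~\eqref{eq:rho}.
\end{lemma}

\begin{proof}
  \textbf{Step 1.} Let $A$ and~$B$ have $a$-order~$\le k$, $k\ge1$. Applying
  $\p_{a_{k+1}}$ to the second equation in~\eqref{eq:sh} gives $\p_{a_k}B=0$.
  If $k\ge2$, apply~$\p_{a_k}$ to the first one. By~\eqref{eq:rules},
  $D_b(\p_{a_k}A)=2kh^2\p_{a_k}A$, so $\p_{a_k}A=0$ by Lemma~\ref{lem:4}. By
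  descent, $A$ has $a$-order~$\le1$ and~$B$ has $a$-order~$\le0$.

  Applying~$\p_{a_1}^2$ to the first equation now gives
  $D_b(\p_{a_1}^2A)=3h^2\p_{a_1}^2A$, so $\p_{a_1}^2A=0$. Together with the
  mirror argument, this yields
  \[
    A=A^0+A^1a_1,\qquad B=B^0+B^1b_1
  \]
  with coefficients of order zero.

  \textbf{Step 2.} Put $\eta=-A^1-B^1$ and $\xi=-aA^1-bB^1$. These functions
  are real, and $V=S+\eta D_1+\xi D_2=S-A^1D_a-B^1D_b$. Hence $Va$ and~$Vb$
  have order zero. In~\eqref{eq:det} with $w=a$, the variable~$a_1$ then
  occurs only in $D_2a=h(h-a_1)$. So this equation and its mirror image split
  into
  \begin{align}
    Vb&=D_b\xi-bD_b\eta,& D_b(Va)&=h^2(Va-Vb)+hD_b\eta,\label{eq:s1}\\
    Va&=D_a\xi-aD_a\eta,& D_a(Vb)&=h^2(Vb-Va)-hD_a\eta.\label{eq:s2}
  \end{align}
  The coefficients of $b_1^2$ and~$a_1^2$ in the left column give
  $\p_T\xi=b\,\p_T\eta=a\,\p_T\eta$, so $\p_T\xi=\p_T\eta=0$. The coefficients
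  of~$a_1$ in~\eqref{eq:s2} give
  \[
    \p_a\xi=a\,\p_a\eta,\qquad \p_a(Vb)=-h\,\p_a\eta.
  \]
  Now apply~$\p_a$ to the first equation in~\eqref{eq:s1}:
  \[
    -h\,\p_a\eta=(D_b+h^2)(a\,\p_a\eta)-b(D_b+h^2)\p_a\eta
    =-h^{-1}D_b(\p_a\eta).
  \]
  By Lemma~\ref{lem:4}, $\p_a\eta=0$, and then $\p_a\xi=0$. In the mirror
  image, $\p_b\eta=\p_b\xi=0$. Thus $\eta$ and~$\xi$ are functions
  on~$M_\infty$, and $Va=\rho(a)$, $Vb=\rho(b)$.

  \textbf{Step 3.} The second equation in~\eqref{eq:s1} becomes
  \[
    (X(b)\rho)(a)+h\rho'(a)=h^2\bigl(\rho(a)-\rho(b)\bigr)+hX(b)\eta.
  \]
  Both sides are rational in $a$ and~$b$, so the identity holds for
  independent $a$ and~$b$. The first term has no pole at $b=a$. Taking the
  residue there gives $X(a)\eta=2\rho'(a)$, and~\eqref{eq:rho} follows.
\end{proof}

\begin{proposition}\label{prop:4}
  Every shadow of~$\G$ in~$\hG_\infty$ is the shadow of some~$\Phi_f$.
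\end{proposition}

\begin{proof}
  Take $\rho\in\mathcal{R}$ from Lemma~\ref{lem:5} and consider the Laurent
  series $\rho(q_j)/q_j'$. Substituting~$q_j$ for~$a$ in~\eqref{eq:rho}, we
  get
  \[
    X(b)\,\frac{\rho(q_j)}{q_j'}=\frac{2\nu\rho'(b)-\nu^2\rho(b)}{q_j'}.
  \]
  The right-hand side is~$O(1)$ for $j\ge1$ and~$O(z^3)$ for $j=0$. So the
  terms of $\rho(q_j)/q_j'$ of degree~$<0$ (of degree~$<3$ if $j=0$) have
  constant coefficients. Let~$f_j$ be the sum of these terms.
  Then~\eqref{eq:char} holds, and $\rho=\rho_f$.

  The functions $X(p)\eta$ and $X(p)\xi$ are determined by~$\rho$. Hence
  $\eta-V_fs_1$ and $\xi-V_fs_2$ are constants. Adding $c_1z^3+c_2z^4$
  to~$f_0$ preserves~$\rho_f$ and changes $V_fs_1$, $V_fs_2$ by $-c_1$,
  $-c_2$. So both constants can be made zero.
\end{proof}

\begin{theorem}\label{thm:1}
  For any $n$ and~$m$, and on any domain, the map $f\mapsto\Phi_f$ is an
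  isomorphism of~$\mathfrak{g}(m)$ onto the Lie algebra of all symmetries
  of~$\G_m$. Every symmetry of~$\hG_m$ equals $\Phi_f+c\,\p_T$ for unique
  $f\in\mathfrak{g}(m)$ and $c\in\R$, so that $\sym\hG_m$ is the central
  extension~\eqref{eq:br} of~$\mathfrak{g}(m)$.
\end{theorem}

\begin{proof}
  We treat~$\hG_m$; for~$\G_m$, omit the $T$-components.

  Suppose that $\Phi_f+c\,\p_T=0$ on an open set. The coefficient of~$a_1$ in
  $\Phi_fa$ is $h(\xi-b\eta)$. Hence $\xi=\eta=0$, then $\rho_f=0$, and then
  $f_jq_j'=0$ (modulo~$z^{m_j+1}$ if~$m_j$ is finite). So $f=0$
  in~$\mathfrak{g}(m)$ and $c=0$. This proves uniqueness, and shows that it
  suffices to prove existence in a box.

  Let~$S$ be an evolutionary symmetry, and pull its components back
  to~$\hG_\infty$. By Proposition~\ref{prop:4}, its shadow is that of~$\Phi_f$
  for some $f\in\Wb^{\,n+1}$. The differences $\delta_j=Sq_j-\Phi_fq_j$ and
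  $\delta_T=ST-\Phi_fT$ then satisfy
  \[
    D_b\delta_j=\nu^2\delta_j,\qquad D_b\delta_T=0.
  \]
  Since $D_bq_j'=\nu^2q_j'$, Lemma~\ref{lem:4} shows that~$\delta_T$ and the
  coefficients of $\delta_j/q_j'$ are constants. We have
  $\delta_j/q_j'\in\Lk_0$ for $j\ge1$. Also $\delta_0/q_0'\in\Lk_5$, because
  $S$ and~$\Phi_f$ annihilate $s_1$ and~$s_2$. So replacing~$f_j$ with
  $f_j-\delta_j/q_j'$ preserves $\rho_f$, $\theta_f$, $\eta$, $\xi$ and makes
  all~$\delta_j$ vanish. Now $S$ and $\Phi_f+\delta_T\p_T$ agree on all the
  unknowns of~$\hG_m$.

  It remains to show that $f_j\in\Lk_1$ if $k=m_j$ is finite. Otherwise
  $f_j=Cz^{-r}+\dots$ with $r\ge0$ and $C\ne0$. Let~$g$ have the single
  nonzero component $g_j=z^{k+r+1}$. Then~$V_g$ annihilates all functions
  on~$M_m$. The function $V_fq_{j,k}=(S+\eta D_1+\xi D_2)q_{j,k}$ is one of
  them, since $\eta$ and~$\xi$ are read off from the shadow of~$S$. Hence
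  $[V_f,V_g]q_{j,k}=0$. But $[f_j,g_j]=C(k+2r+1)z^k+\dots$, so
  \[
    V_{[f,g]}q_{j,k}=-C(k+2r+1)\,q_{j,1}\ne0.
  \]
  This contradicts Proposition~\ref{prop:3}.
\end{proof}

\subsection{Conservation laws}

\begin{theorem}\label{thm:2}
  On a simply connected domain in~$\hG_\infty$, every conservation law is
  trivial.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:4}, local primitives are unique up to constants, so it
  suffices to work near a point. In the elliptic case we look for a complex
  primitive and take its real part at the end.

  We use the following standard fact. Suppose that~$w$ is annihilated by some
  of the derivatives $\p_{a_k}$, $\p_{b_k}$, $\p_T$, and let~$\p$ be another
  one. Then locally $w=\p F$, where~$F$ is annihilated by the same
  derivatives. For a real variable one integrates. For a Wirtinger derivative
  one takes a holomorphic primitive if the conjugate derivative is on the
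  list, and the Cauchy--Pompeiu integral in that variable otherwise.

  Let $(P,Q)$ satisfy~\eqref{eq:cl}. We simplify it by subtracting pairs
  $d_hF=(D_aF,D_bF)$.

  \textbf{Step 1.} Let $P$ and~$Q$ have $a$-order~$\le k$, $k\ge1$. Applying
  $\p_{a_{k+1}}$ to~\eqref{eq:cl} gives $\p_{a_k}Q=0$. If $k\ge2$, applying
  $\p_{a_k}^2$ gives $D_b(\p_{a_k}^2P)=4(k-1)h^2\p_{a_k}^2P$, so
  $\p_{a_k}^2P=0$. Choose~$F$ of $a$-order~$\le k-1$ with
  $\p_{a_{k-1}}F=\p_{a_k}P$. Subtracting~$d_hF$ lowers~$k$ by one. In this way
  we reach $a$-orders $\le1$ for~$P$ and $\le0$ for~$Q$.

  The mirror procedure uses functions~$F$ of $a$-order~$\le0$, so it preserves
  these bounds. After it, $P$ depends only on~$a_1$ and the variables of order
  zero, and~$Q$ only on~$b_1$ and the variables of order zero.

  \textbf{Step 2.} Applying $\p_{a_1}^2$ and~$\p_{a_1}^3$ to~\eqref{eq:cl}
  gives
  \begin{equation}\label{eq:PQ}
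    D_b(\p_{a_1}^2P)=2\p_TQ,\qquad D_b(\p_{a_1}^3P)=h^2\p_{a_1}^3P.
  \end{equation}
  So~$P$ is at most quadratic in~$a_1$. Choosing~$F$ of order zero with
  $\p_TF=\frac12\p_{a_1}^2P$, we make it linear. Then $\p_TQ=0$
  by~\eqref{eq:PQ}. Applying~$\p_T$ to~\eqref{eq:cl} gives
  $(D_b+2h^2)\p_TP=0$, so $\p_TP=0$. By the mirror image of~\eqref{eq:PQ},
  $\p_{b_1}^2Q$ is a constant~$2c$.

  Next, choosing~$F$ of order zero with $\p_TF=0$ and $\p_aF=\p_{a_1}P$, we
  make~$P$ of order zero. The coefficient of~$a_1$ in~\eqref{eq:cl} then gives
  $\p_aQ=0$. Finally, a function~$F$ of $b$ and the~$q_{j,k}$ removes the term
  of~$Q$ linear in~$b_1$. Thus $Q=cb_1^2+Q_0(b)$, where we suppress the
  dependence on the~$q_{j,k}$.

  Since $D_ab_1=-3h^3-b_1h^2$, the coefficient of~$b_1$ in~\eqref{eq:cl} gives
  $\p_bP=-6ch^3$. So $P=3ch^2+P_0(a)$, and what remains of~\eqref{eq:cl} is
  \begin{multline}\label{eq:last}
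    X(b)P_0(a)+hP_0'(a)+2h^2P_0(a)+12ch^4\\
    =X(a)Q_0(b)-hQ_0'(b)+2h^2Q_0(b).
  \end{multline}
  In the elliptic case $P_0$ and~$Q_0$ are holomorphic in their arguments. So
  in both cases~\eqref{eq:last} holds for independent $a\in U$ and $b\in U'$,
  where $U$, $U'$ are intervals or discs.

  \textbf{Step 3.} Put $\Pi(p)=\prod_{j\ge1}(p-q_{j,0})^N$ with~$N$ large, and
  multiply~\eqref{eq:last} by $(b-a)^4\Pi(a)\Pi(b)$. The left-hand side
  becomes a polynomial in~$b$ and the right-hand side a polynomial in~$a$,
  both of bounded degree. By Lagrange interpolation, both equal a polynomial
  $Z(a,b)$ whose coefficients are smooth in the~$q_{j,k}$. The left-hand
  expression represents~$Z$ for $a\in U$ and all~$b$; the right-hand one does
  so for $b\in U'$ and all~$a$.

  Hence $Z(p,p)$ equals $12c\,\Pi(p)^2$ on~$U$ and vanishes on~$U'$, so $c=0$.
  Then $(\p_b^2Z)(p,p)$ equals $4\Pi^2P_0$ on~$U$ and $4\Pi^2Q_0$ on~$U'$.
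  Thus $P_0$ and~$Q_0$ are restrictions of one function $R\in\mathcal{R}$. By
  Lemma~\ref{lem:2}, $R(p)=\omega(X(p))$ for a $1$-form~$\omega$ in finitely
  many coordinates on~$M_\infty$. By~\eqref{eq:XX}, Equation~\eqref{eq:last}
  says that $d\omega(X(b),X(a))=0$. Lemma~\ref{lem:2} now gives $d\omega=0$.
  So locally $\omega=dF$ and $(P,Q)=d_hF$.
\end{proof}

\subsection{The four equations}

By Proposition~\ref{prop:2}, the space~$\hG_\infty$ covers the regular part
of~$\E_i$, with $n=0$ for $i=1$ and $n=1$ for $i=2,3,4$.

\begin{theorem}\label{thm:3}
  \textup{(i)} On each connected component of~$\tilde\E_i$, non-regular points
  included, the Lie algebra of all symmetries is
  \[
    \Wb\ \ (i=1,2),\qquad \Wb\oplus\mathfrak{g}_1\ \ (i=3),\qquad
    \Wb\oplus\mathfrak{g}_2\ \ (i=4).
  \]

  \textup{(ii)} Over any simply connected regular domain in~$\E_i$, the
  space~$\hG_\infty$ is a universal Abelian covering. For
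  Equation~\eqref{eq:2} its symmetry algebra is the completed Virasoro
  algebra: it consists of the sums $c\,\p_T+\sum_{k\le k_0}c_k\Phi_k$, and
  \begin{equation}\label{eq:vir}
    [\Phi_k,\Phi_l]=(l-k)\Phi_{k+l}+2(k^3-k)\,\delta_{k+l,0}\,\p_T.
  \end{equation}
  For Equations~\eqref{eq:3}--\eqref{eq:5} it is the central
  extension~\eqref{eq:br} of $\Wb\oplus\Wb$, that is, two commuting completed
  Virasoro algebras with a common center.

  \textup{(iii)} On such a domain, the space of local conservation laws
  of~$\E_i$ of all orders, modulo trivial ones, has dimension seven.
\end{theorem}

\begin{proof}
  (i) On each component of the regular part, the claim follows from
  Proposition~\ref{prop:2} and Theorem~\ref{thm:1}. The field~$V_f$ is real
  analytic on~$M_m$. So the components of $V_f-(V_fx)D_x-(V_fy)D_y$ are
  analytic on all of~$\tilde\E_i$, and by continuity they define a symmetry
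  there. Conversely, a smooth symmetry has this form on each regular
  component. If the closures of two components meet, the Taylor series at a
  common point show that the two elements~$f$ coincide. Since finitely many
  closures cover~$\tilde\E_i$, the claim follows by connectedness.

  (ii) As nonlocal variables take~$T$ and those of the functions
  $q_{0,k}$, $\ln q_{1,1}$, $q_{1,k}/q_{1,1}$ ($k\ge2$) that are not local.
  The field~$X(p)$ sends each of the latter to an expression in the
  coefficients with smaller~$k$. So~$\hG_\infty$ is a tower. It is universal
  by Lemma~\ref{lem:4} and Theorem~\ref{thm:2}, and its symmetries are given
  by Theorem~\ref{thm:1}. To obtain~\eqref{eq:vir}, let~$\Phi_k$ correspond to
  $f_0=-z^{1-k}$.

  (iii) Let~$f$ range over
  \[
    \Lk_6,\qquad \Lk_5\oplus\Lk_1,\qquad \Lk_4\oplus\Lk_2,\qquad
    \Lk_3\oplus\Lk_3
  \]
  for $i=1,\dots,4$, respectively. Let~$\mathfrak{n}$ be the Lie algebra of
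  the fields $V_f+c\,\p_T$. Here $\rho_f=0$ and $\theta_f=0$.
  By~\eqref{eq:V} and~\eqref{eq:det2}, these fields annihilate $x$, $y$, $u$,
  $a$, $b$ and commute with $D_a$, $D_b$. So they are tangent to the fibers of
  $\hG_\infty\to\E_i$. Those with monomial~$f$, together with~$\p_T$, form a
  triangular frame on each fiber.

  A conservation law of~$\E_i$ lifts to some~$d_hF$. For $V\in\mathfrak{n}$ we
  have $d_h(VF)=0$, so $\chi(V)=VF$ is a constant. The functional~$\chi$
  vanishes on $[\mathfrak{n},\mathfrak{n}]$. It is zero exactly when~$F$ is
  local, i.e., when the conservation law is trivial.

  Note that $[\Lk_k,\Lk_k]=\Lk_{2k}$. Hence any functional~$\chi$ vanishing on
  $[\mathfrak{n},\mathfrak{n}]$ defines, through the frame, a closed $1$-form
  on the fibers that involves finitely many coordinates. The fibers are
  convex, so there is a function~$F$ with $VF=\chi(V)$. Then $D_aF$ and~$D_bF$
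  are annihilated by~$\mathfrak{n}$, and~$d_hF$ is a local conservation law.
  So the space in question is dual to
  $\mathfrak{n}/[\mathfrak{n},\mathfrak{n}]$, whose dimension is $6+1$ in all
  four cases.
\end{proof}

\begin{remark}
  The algebras of~\cite{HKMV17,HKMV18,BBKM} are the dense subalgebras in~(i)
  that correspond to Laurent polynomials. The completion cannot be avoided. On
  $\tilde\E_1$, for instance, every infinite sum $\sum_{k\le-5}c_k\Phi_k$ is a
  symmetry, since only finitely many terms act on a given coordinate.
\end{remark}

\subsection{Explicit formulas}

For Equation~\eqref{eq:2} we have $a+b=u_x$ and $ab=-u_y-y$. The potential
$\tilde T=T+\ln|a-b|^2$ satisfies $D_a\tilde T=(a_1-h)^2=(D_au_x)^2$, and so
\[
  \tilde T_x=2u_{xx}u_{xy}+u_xu_{xx}^2,\qquad
  \tilde T_y=u_{xy}^2+(u_y+y)u_{xx}^2.
\]
Up to a factor, this is the conservation law~$\rho^{(-5)}$ of~\cite{BBKM}.
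Write $V_k$, $\rho_k$ for the objects corresponding to $f_0=-z^{1-k}$. Then
\[
  \rho_0=p,\qquad \rho_1=p^2+3y,\qquad \rho_2=p^3+4yp+5x.
\]
Formulas~\eqref{eq:V} give $V_k\tilde T=0$ for $k<0$ and
\[
  V_0\tilde T=8,\qquad V_1\tilde T=8u_x,\qquad V_2\tilde T=11u_x^2+20u_y+40y.
\]
Since $V_{-2}y=1$, $V_{-2}u_x=0$ and $V_{-2}u_y=-1$, we find
$([V_2,V_{-2}]+4V_0)\tilde T=-20+32=12$, in agreement with~\eqref{eq:vir}.

For Equation~\eqref{eq:3} we have $s_1=x+\frac12y^2$ and
$s_2=u+2xy+\frac23y^3$. Put $J=u_y-yu_x+2x$. The first new potential is
given by
\begin{equation}\label{eq:q11}
  (\ln q_{1,1})_x=\frac1J,\qquad (\ln q_{1,1})_y=-\frac{u_x}J.
\end{equation}
The elements $f=(0,1)$ and $f=(0,z^{-1})$ of the second Witt algebra have the
generating functions
\[
  Jq_{1,1}\qquad\text{and}\qquad (u_x+y)q_{1,1}^2+3Jq_{1,2}.
\]
Neither of them exists in the coverings of~\cite{HKMV17}.

\section{Discussion}\label{sec:disc}

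\begin{remark}
  Equations~\eqref{eq:3}--\eqref{eq:5} are pairwise
  inequivalent~\cite{BKMV15}. By Theorem~\ref{thm:3}, their regular parts
  nevertheless have the same universal Abelian covering space. They are
  therefore linked by B\"acklund transformations consisting of quadratures and
  changes of variables.
\end{remark}

\begin{remark}
  It was asked in~\cite[Section~5]{BKMV15} whether the conservation laws lying
  outside the known series belong to other infinite hierarchies. For the
  law~\eqref{eq:q11} of Equation~\eqref{eq:3} the answer is yes: it starts the
  hierarchy of the potentials~$q_{1,k}$. For the exceptional law of the
  Gibbons--Tsarev equation the answer is no: once~$\tilde T$ is added to the
  known covering, no nontrivial conservation law remains.
\end{remark}

\begin{remark}
  By Theorem~\ref{thm:3}(iii), the seven local conservation laws of the
  Gibbons--Tsarev equation found in~\cite{BBKM} by low-order computations are
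  a basis in all orders. For Equation~\eqref{eq:4}, the list of four
  first-order cosymmetries in the arXiv version of~\cite{BKMV15} is
  incomplete. For example, substitution shows that
  $3u_x^2-2u_y+12xu_x+\frac{25}2x^2+u$ is another one.
\end{remark}

\begin{remark}
  Parts~(ii) and~(iii) of Theorem~\ref{thm:3} concern regular points only. We
  have also not treated Gibbons--Tsarev systems with more than two components,
  or those attached to curves of higher genus~\cite{Od}. Lemma~\ref{lem:4}
  rests on the orders of poles at one point, so it is natural to ask whether
  both classification theorems extend to these systems.
\end{remark}

\end{document}
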